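\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Brane cosmology with a real-gas equation of state:\\
classification of the accelerated periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The possible sequences of accelerated and decelerated periods are determined
analytically for an expanding Randall--Sundrum brane which carries a
non-phantom real gas, a cosmological constant and non-negative dark
radiation. The gas may obey the van der Waals equation, or any virial
expansion whose coefficients, except possibly the second, are non-negative.
It is proved that: (a) the acceleration can change from positive to negative
at most once, so that there are at most four periods, and this bound is
attained; (b) if the cosmological constant is positive and the gas dilutes
completely, the whole history is fixed by the signs of three explicit
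numbers, which gives a necessary and sufficient condition for the sequence
accelerated-decelerated-accelerated; and (c) for the reduced van der Waals
equation with parameter $w$, the brane solutions known numerically inflate
for less than $1.5$ e-folds after their initial time, whereas arbitrarily
long slow-roll inflation occurs for $w$ slightly above $2/3$, with no tuning
of the initial energy density.
\end{abstract}

In the current picture of cosmology the expansion of the Universe accelerates
twice, during inflation and at the present time, and it decelerates in
between. For a model which aims at all three periods one would like to know
for which parameters they occur, whether further periods can appear, and how
long the first one lasts.

The van der Waals fluid was brought into cosmology by Capozziello, De Martino
and Falanga~\cite{CMF}. Kremer combined it with dark energy in four
dimensions~\cite{K03} and later placed it on a Randall--Sundrum
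brane~\cite{K04}. In the latter work the three periods were found by numerical
integration in the range $0.5<w<0.58$ of the parameter of the fluid, for one
choice of the initial energy density, the cosmological constant and the dark
radiation. Jantsch, Christmann and Kremer~\cite{JCK} then integrated the
conservation equation exactly and showed that in four dimensions the fluid
alone gives a de Sitter beginning for $w\leq2/3$. Vardiashvili and
co-workers~\cite{Var} concluded that this one-parameter fluid cannot give
slow-roll inflation. Versions with viscosity~\cite{BEOT} and with matter
creation~\cite{IP} have also been examined. Global analyses exist for linear
equations of state on the brane~\cite{CS} and for quadratic ones in four
dimensions~\cite{AB,Cha}. The result closest in kind to ours is due to Akarsu
and co-workers~\cite{Ak}, who give conditions on a dark energy equation of
state, involving convexity in the logarithm of the scale factor, under which a
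four-dimensional Universe has at most one accelerated epoch. They also point
out that a second epoch can appear when a positive cosmological constant is
added.

Here we treat the situation in which a second accelerated epoch does appear.
We prove that there is never a third one, for an infinite-dimensional class of
equations of state and for all values of the brane tension, of the
cosmological constant and of the non-negative dark radiation. The proof
applies to the four-dimensional theory as well. It leads to an exact criterion
for each possible history, from which the numerical threshold $0.58$
of~\cite{K04} is recovered as $701/1200$. We then estimate the duration of the
first accelerated period and show that the conclusion of~\cite{Var} on the
one-parameter fluid fails near $w=2/3$. Phantom solutions and negative dark
radiation are not considered.

We start from the known equations for a spatially flat, homogeneous and
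isotropic brane~\cite{RS,BDEL}, in the dimensionless form used in~\cite{K04}.
The energy density $\rho$ and the pressure $p$ are measured in units of the
brane tension, the scale factor satisfies $a(0)=1$, and $H=\dot a/a$. With the
abbreviations $h=\rho+p$ and $s=1+\rho$, the conservation and Friedmann
equations are
\begin{equation}
\dot\rho+3Hh=0,\qquad
H^2=\rho+\frac{\rho^2}{2}+\frac{\lambda}{3}+\frac{\chi}{a^4},
\label{fried}
\end{equation}
and the acceleration equation is
\begin{equation}
\frac{\ddot a}{a}=A(\rho)+\frac{\lambda}{3}-\frac{\chi}{a^4},\qquad
A(\rho)=\rho+\frac{\rho^2}{2}-\frac32\,sh .
\label{acc}
\end{equation}
Above, $\lambda$ is the cosmological constant on the brane and $\chi\geq0$
measures the dark radiation.

Throughout, a prime denotes a derivative with respect to $\rho$. We assume
that $p(\rho)$ has four continuous derivatives on an interval
$0\leq\rho<\rho_{\max}$, and that
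\begin{equation}
p(0)=0,\qquad p'(0)\geq0,\qquad p'''(\rho)\geq0,\qquad p''''(\rho)\geq0.
\label{hyp}
\end{equation}
Nothing is required of $p''$, which contains the attraction between the
particles. The conditions (\ref{hyp}) hold for every convergent series
$p=\sum_{n\geq1}b_n\rho^n$ with $b_n\geq0$ for $n\neq2$. Hence they hold for
the van der Waals equation $p=\gamma\rho/(1-\beta\rho)-\alpha\rho^2$ with
$\beta,\gamma\geq0$, and in particular for its reduced form
\begin{equation}
p=\frac{8w\rho}{3-\rho}-3\rho^2,\qquad w\geq0,\qquad \rho_{\max}=3.
\label{vdw}
\end{equation}
They are preserved when $\rho$ and $p$ are rescaled by a common factor, so
the ratio of the critical density of the gas to the brane tension is
arbitrary.

Consider an expanding solution with $h>0$ at one instant. The zeros of $h$ are
fixed points of (\ref{fried})$_1$, so $h$ stays positive and $\rho$ decreases
strictly. In terms of $N=\ln a$ we have $d\rho/dN=-3h$, and (\ref{acc})
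yields the two identities
\begin{equation}
\frac{d}{dN}\left(\frac{\ddot a}{a}\right)=-3hA'+\frac{4\chi}{a^4},\qquad
\frac{d}{dN}\left(a^3\ddot a\right)=4a^4\left(B+\frac{\lambda}{3}\right),
\label{mono}
\end{equation}
where
\begin{equation}
B(\rho)=A-\frac34\,hA'.
\label{B}
\end{equation}
We shall use the first identity where $A'\leq0$ and the second where $A'>0$.
The derivatives of $A$ read
\begin{equation}
\begin{aligned}
A'&=s-\tfrac32(h+sh'), & A''&=1-3h'-\tfrac32sh'',\\
A'''&=-\tfrac92h''-\tfrac32sh''',\qquad & A''''&=-6h'''-\tfrac32sh''''.
\end{aligned}
\label{der}
\end{equation}

Let us first show that \emph{the set $I=\{\rho:A'(\rho)>0\}$ is an interval},
possibly empty. From (\ref{hyp}) and (\ref{der}) we have $A'(0)\leq-1/2$ and
$A''''\leq0$, so $A''$ is concave. If $I$ were not an interval, $A'$ would be
negative at $\rho=0$ and then positive, non-positive and positive at three
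increasing densities. By the mean value theorem $A''$ would take the signs
$+,-,+$ in this order, which is impossible for a concave function.

The central step is to show that
\begin{equation}
h>0,\quad A'>0,\quad B'=0\qquad\Longrightarrow\qquad B''>0.
\label{key}
\end{equation}
Differentiation of (\ref{B}) gives
\begin{align}
-\tfrac43B'&=\left(h'-\tfrac43\right)A'+hA'',\label{B1}\\
-\tfrac43B''&=h''A'+\left(2h'-\tfrac43\right)A''+hA'''.\label{B2}
\end{align}
At a density where the premises of (\ref{key}) hold we introduce
\begin{equation}
x=\frac{3h}{s},\qquad y=\frac{A'}{s},\qquad z=\frac{2y(1+y)}{x},\qquad
\theta=\frac{\rho}{s},\qquad d=1-x-y,
\label{var}
\end{equation}
of which the first four are positive. The expression for $A'$, the condition
$B'=0$ and the expression for $A''$ give, in turn,
\begin{equation}
3h'=2-x-2y=1-y+d,\qquad A''=y+z,\qquad sh''=-\tfrac23(d+z).
\label{jet}
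\end{equation}
We insert these values and the expression for $A'''$ into (\ref{B2}). By using
$d+x+2y=1+y$ and $xz=2y(1+y)$ we get
\begin{align}
-\tfrac43B''&=-\tfrac23(d+z)\left(y-\tfrac32x\right)
-\tfrac23(x+2y)(y+z)-\tfrac12xs^2h'''\nonumber\\
&=xd-2yz-\tfrac12xs^2h'''
=x\left[d-\frac{z^2}{1+y}-\frac{s^2h'''}{2}\right].
\label{B3}
\end{align}
Suppose now that $B''\leq0$. Then
\begin{equation}
0\leq\frac{s^2h'''}{2}\leq d-\frac{z^2}{1+y},
\label{contra}
\end{equation}
so that $0<d<1$ and, by (\ref{jet})$_3$, $h''(\rho)<0$. Since $h''$ is
non-decreasing, $h$ is concave on $[0,\rho]$, and $h(0)=0$ implies
$h\geq\rho h'$, i.e., $x\geq\theta(1-y+d)$. The number $1-y+d=x+2d$ lies
between $0$ and $2$, whence
\begin{equation}
\theta\leq1-\frac{2d}{1-y+d}<1-d.
\label{theta}
\end{equation}
Furthermore, $h'''$ is non-decreasing, so Taylor's formula for $h'$ about
$\rho$ gives $h'(0)\leq h'-\rho h''+\rho^2h'''/2$. With (\ref{jet}) and
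(\ref{contra}) this becomes
\begin{equation}
h'(0)\leq\frac{1-y+d}{3}+\frac23\theta d+\theta^2d
+\left[\frac23\theta z-\frac{(\theta z)^2}{1+y}\right].
\end{equation}
The bracket is at most $(1+y)/9$. Thanks to (\ref{theta}) and $y>0$ we arrive
at
\begin{equation}
h'(0)\leq\frac49+\left(d-\frac23d^2\right)+d(1-d)^2
\leq\frac49+\frac38+\frac4{27}=\frac{209}{216}.
\end{equation}
This contradicts $h'(0)=1+p'(0)\geq1$, and (\ref{key}) is proved.

We can now count the periods. Among the densities taken by the solution,
consider the set
\begin{equation}
W=\{\rho:\ A'(\rho)>0,\ \ B(\rho)+\lambda/3<0\}.
\label{W}
\end{equation}
On the segment between two points of $W$ we have $h>0$ and, since $I$ is an
interval, $A'>0$. By (\ref{key}) the function $B$ has no interior maximum on
this segment, so the whole segment belongs to $W$. Thus $W$ is an interval
contained in $I$, possibly empty, and the end points of $I$ and $W$ divide the
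evolution into at most five consecutive stages. Outside $I$ the quantity
$\ddot a/a$ is non-decreasing in time, by (\ref{mono})$_1$ and $\chi\geq0$.
Inside $I$ but outside $W$ the quantity $a^3\ddot a$ is non-decreasing, by
(\ref{mono})$_2$, and inside $W$ it decreases strictly. Both quantities have
the sign of $\ddot a$. Writing $+$ for an accelerated and $-$ for a
decelerated period, and disregarding the instants at which $\ddot a=0$, we
have obtained our main result:

\begin{quote}\emph{Let the equation of state satisfy (\ref{hyp}), let
$\chi\geq0$ and let $\lambda$ be arbitrary. Along any expanding solution with
$\rho+p>0$ the sign of $\ddot a$ is non-increasing while $\rho$ crosses the
single interval $W$, and it is non-decreasing before and afterwards. Hence the
Universe passes from acceleration to deceleration at most once, and its
history is a consecutive part of the sequence $(-,+,-,+)$.}\end{quote}

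A spatial curvature enters neither (\ref{fried})$_1$ nor (\ref{acc}), so the
result holds also for open and closed branes as long as they expand. It holds
in four-dimensional general relativity too, where $\chi/a^4$ stands for
ordinary radiation and $A=\rho-3h/2$. Indeed, in that case $I=\{h'<2/3\}$ is
an interval because $h'$ is convex. The premises of (\ref{key}) give $A''>0$
by (\ref{B1}), hence $h''<0$. The first two terms on the right-hand side of
(\ref{B2}) are then negative and the third is non-positive, so (\ref{key})
follows again.

Let us return to the flat brane and find out which history is realized. We
take $\lambda>0$ and an initial density $\rho(0)=\rho_i<\rho_*$, where $\rho_*$
is the first positive zero of $h$, or $\rho_{\max}$ if there is none. For
$t\geq0$ the Hubble parameter lies between two positive constants. Therefore
$a\to\infty$, $\rho\to0$ and $\ddot a/a\to\lambda/3$, and the last period is
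accelerated. From (\ref{fried})$_1$ and (\ref{acc}) it follows that
\begin{equation}
a^3\ddot a=\Gamma(\rho)-\chi,\qquad
\Gamma(\rho)=\left[A(\rho)+\frac\lambda3\right]
\exp\left(\frac43\int_\rho^{\rho_i}\frac{d\varrho}{h(\varrho)}\right).
\label{Gamma}
\end{equation}
Let $\rho_1<\rho_2$ be the end points of $W\subset(0,\rho_i]$, and put
$\rho_1=\rho_2=\rho_i$ if $W$ is empty. Note that $\rho_1>0$ because $A'(0)<0$,
and that neither $\Gamma$ nor $W$ depends on $\chi$. The sign of $\ddot a$ is
monotonic between any two consecutive densities of the list
$\rho_i,\rho_2,\rho_1,0$, and we conclude:

\begin{quote}\emph{The history for $t\geq0$ is the sequence of signs of
\begin{equation}
\Gamma(\rho_i)-\chi,\qquad\Gamma(\rho_2)-\chi,\qquad\Gamma(\rho_1)-\chi,
\qquad1,
\label{list}
\end{equation}
with the zeros deleted and equal neighbors merged. Two accelerated periods
occur if and only if
\begin{equation}
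\Gamma(\rho_1)<\chi<\Gamma(\rho_2).
\label{crit}
\end{equation}
In that case the history is $(+,-,+)$ for $\chi\leq\Gamma(\rho_i)$ and
$(-,+,-,+)$ for $\chi>\Gamma(\rho_i)$. In all other cases it is $(+)$ or
$(-,+)$.}\end{quote}

Moreover, \emph{an equation of state of the class (\ref{hyp}) admits the
history $(+,-,+)$, for some $\lambda>0$, $\chi\geq0$ and $\rho_i<\rho_*$, if
and only if $A'>0$ somewhere in $(0,\rho_*)$}. The condition is necessary since
$W\subset I$. To see that it is sufficient, let $\rho_a$ be the lower end point
of $I$. Then $A(\rho_a)<A(0)=0$, and for $\rho_i$ slightly above $\rho_a$ we
have $A(\rho_a)<A(\rho_i)<0$. We choose $-A(\rho_i)<\lambda/3<-A(\rho_a)$ and
$\chi$ small, so that $\ddot a$ is positive at $\rho_i$ and negative at
$\rho_a$.

From here on we specialize to the reduced equation (\ref{vdw}), for which
\begin{equation}
h=\frac{\rho\,(3\rho^2-10\rho+3+8w)}{3-\rho},\qquad
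A=\frac{9\rho^3+7\rho^2-\rho}{2}-\frac{12w\rho(1+\rho)}{3-\rho}.
\label{hA}
\end{equation}
Here $\rho_*=(5-2\sqrt{4-6w})/3$ for $w\leq2/3$ and $\rho_*=3$ for $w>2/3$. The
integral in (\ref{Gamma}) is elementary~\cite{JCK}, and each end point of $W$
is either $\rho_i$ or a root of one of the algebraic equations $A'=0$ and
$B=-\lambda/3$. Thus (\ref{list}) requires no integration of the field
equations. The inequality $A'>0$ is equivalent to
\begin{equation}
w<R(\rho)\equiv\frac{(27\rho^2+14\rho-1)(3-\rho)^2}{24\,(3+6\rho-\rho^2)}.
\label{R}
\end{equation}
For $w\leq2/3$ it holds somewhere in $(0,\rho_*)$, because
$A(\rho_*)=\rho_*+\rho_*^2/2>A(0)$. Hence the three periods can be realized
precisely in the range
\begin{equation}
0\leq w<w_c,\qquad w_c=\max_{0<\rho<3}R(\rho)\approx0.845,
\end{equation}
where the maximum is attained near $\rho=1.14$.

The initial condition of~\cite{K04} is $\rho_i=1$, for which $\rho_i<\rho_*$
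means $w>1/2$. From (\ref{hA}) we have
\begin{equation}
A(1)=\frac{15}{2}-12w,\qquad
A\left(\frac12\right)=\frac{19}{16}-\frac{18}{5}w<-\frac{49}{80}.
\label{half}
\end{equation}
For $0<\lambda\leq147/80$ and any $\chi\geq0$ the expansion is therefore
decelerated at $\rho=1/2$. By the main result the history is $(+,-,+)$
whenever $\ddot a(0)>0$, that is, for
\begin{equation}
\frac12<w<w_0\equiv\frac58+\frac{\lambda}{36}-\frac{\chi}{12},
\label{w0}
\end{equation}
whereas for $w>w_0$ it begins with a decelerated period.

The values $\lambda=0.03$ and $\chi=0.5$ of~\cite{K04} give
$w_0=701/1200=0.5841\ldots$, and for them the history is $(-,+)$ for every
$w\geq w_0$. Indeed, for $w_0\leq w\leq2/3$ we have $A'(1)=20-24w>0$ and
$B(1)+\lambda/3=72w^2-108w+37.51<0$, so that $\rho_2=1$ and
$\Gamma(\rho_2)\leq\chi$. For $w>2/3$ the inequality
$(1+\rho)/(3-\rho)\geq\rho$ gives $A\leq-\rho/2$ on $[0,1]$, while (\ref{R})
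requires $\rho>1/20$, so that $\Gamma(\rho_2)<0$. In both cases (\ref{crit})
fails.

For the same $\lambda$ and $\chi$, let us continue the solutions (\ref{w0}) to
negative times. Then $a\to0$ while $\rho\to\rho_*$, and the term $-\chi/a^4$
makes $\ddot a$ negative. Their complete history is $(-,+,-,+)$, which shows
that the bound of four periods cannot be lowered.

We turn to the number $N_{\rm acc}$ of e-folds of the first accelerated period,
counted for $t\geq0$. For the solutions (\ref{w0}) this period ends before
$\rho=1/2$. On $[1/2,1]$ the quadratic factor of $h$ equals
$(1-\rho)(7-3\rho)+8w-4\geq4(2w-\rho)$, and $(3-\rho)/\rho=2+3(1-\rho)/\rho$.
Hence
\begin{equation}
N_{\rm acc}<\int_{1/2}^1\frac{d\rho}{3h}
\leq\int_{1/2}^1\left[\frac{1}{6(2w-\rho)}+\frac1{4\rho}\right]d\rho
=\frac16\ln\frac{4w-1}{4w-2}+\frac{\ln2}{4}.
\label{short}
\end{equation}
For the three cases $w=0.51$, $0.501$ and $0.5001$ plotted in~\cite{K04} this
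is less than $1.5$. Sixty e-folds would require $w-1/2<10^{-156}$.

The behavior is very different just above $w=2/3$, where the two positive
zeros of $h$ have merged at $\rho=5/3$ and disappeared. We write
\begin{equation}
w=\frac23+\frac{2\nu^2}{675},\qquad u=\rho-\frac53,\qquad b=\frac{4\nu}{45},
\end{equation}
so that
\begin{equation}
h=\frac{3\rho\,(u^2+b^2)}{3-\rho},\qquad
dN=-\left[\frac4{45}-\frac{3u}{25}+O(u^2)\right]\frac{du}{u^2+b^2}.
\label{neck}
\end{equation}
Fix any $\rho_i\in(5/3,3)$, $\chi\geq0$ and $0<\lambda\leq147/80$, and let
$\nu\to0^+$. Since $A=55/18$ at $u=\nu=0$, there is a fixed window
$|u|\leq u_0$, contained in $(1/2,\rho_i)$, on which $A>1$ for all small $\nu$.
On the rest of $[1/2,\rho_i]$ the function $h$ is bounded away from zero, so
the solution spends $O(1)$ e-folds there. After $O(1)$ e-folds we also have
$\chi/a^4<1$, and from then on $\ddot a>0$ inside the window. By (\ref{half})
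this accelerated period ends before $\rho=1/2$, and by the main result no other
precedes it. In the integral of (\ref{neck})$_2$ across the window the odd
term drops out, which leaves $(2/\nu)\arctan(u_0/b)+O(1)$. Therefore
\begin{equation}
N_{\rm acc}=\frac{\pi}{\nu}+O(1)=\frac{2\pi}{15\sqrt{6w-4}}+O(1).
\label{long}
\end{equation}
The leading term does not depend on $\rho_i$, $\chi$ or $\lambda$, and it
equals sixty for $w-2/3\approx8\times10^{-6}$.

This long period is of the slow-roll type. Let $\mathcal N$ be the number of
e-folds which remain until its end. Inside the window (\ref{neck})$_2$ gives
$\nu\mathcal N=\pi/2+\arctan(u/b)+O(\nu|\ln\nu|)$. If $\nu\to0$ with
$\psi=\nu\mathcal N\in(0,\pi)$ fixed, then $u/b\to-\cot\psi$, the dark
radiation is exponentially small, and
\begin{equation}
h=\frac{4\nu^2}{135\sin^2\psi}+o(\nu^2),\qquad
3h'=-2\nu\cot\psi+o(\nu).
\label{slow}
\end{equation}
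As in~\cite{Var}, we may realize the same background by a canonical scalar
field with $\dot\phi^2=\rho+p$ and $V=(\rho-p)/2$, in dimensional units. Its
slow-roll parameters are
\begin{equation}
\epsilon=-\frac{\dot H}{H^2}=\frac{3sh+4\chi/a^4}{2H^2}=O(\nu^2),\qquad
\eta_H=-\frac{\ddot\phi}{H\dot\phi}=\frac32h'=O(\nu),
\label{eps}
\end{equation}
and both tend to zero. The same conclusion holds in four dimensions, since
(\ref{neck}) uses only the conservation equation. The exclusion of the
one-parameter fluid in~\cite{Var} rests on the statement that their second
slow-roll parameter is less than $-3$ at $\rho_*$ for all $0\leq w\leq2/3$.
However, their expression (3.11) for this parameter contains the factor $h+h'$,
which vanishes at $\rho_*$ for $w=2/3$, and values $w>2/3$ are not covered by
their argument.

Let us comment on the spectra of this scalar field, for negligible $\lambda$.
Unlike the preceding results, they rely on the leading-order slow-roll
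formulas on the brane~\cite{MWBH,LMW}, which in dimensional units read
$\mathcal P_s=H^4/(4\pi^2\dot\phi^2)$ and
$\mathcal P_t=64\pi G\,(H/2\pi)^2F^2$. In our variables
$F^{-2}=s-\frac12(s^2-1)\ln[(s+1)/(s-1)]$, so $F^2\approx3.88$ at $s=8/3$. The
spectral index is $n_s\simeq1-4\epsilon+3h'$ and the tensor-to-scalar ratio is
$r\simeq24hF^2/(\rho+\rho^2/2)$. From (\ref{slow}) we get
\begin{equation}
n_s\simeq1-\frac{2}{\mathcal N}\,\psi\cot\psi,\qquad
r\simeq\frac{64F^2}{275\,\mathcal N^2}\left(\frac{\psi}{\sin\psi}\right)^2.
\label{ns}
\end{equation}
The limit $\psi\to0$ belongs to Mukhanov's class
$1+p/\rho\propto\mathcal N^{-2}$~\cite{Muk}, and a cotangent law with twice
the coefficient is known from inflation at an inflection point~\cite{BDKM}. For
$\mathcal N=55$ and $\psi$ between $0$ and $0.9$, i.e., for $w-2/3$ up to
about $8\times10^{-7}$, the formulas (\ref{ns}) give $n_s$ between $0.964$ and
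$0.974$ and $r$ between $3\times10^{-4}$ and $4\times10^{-4}$. This range
covers the values $n_s=0.965\pm0.004$ of~\cite{Planck} and $n_s=0.974\pm0.003$
of~\cite{ACT}, and it respects the bound $r<0.036$ of~\cite{BK}. The agreement
concerns the inflationary period only, and the parameter $w$ still has to be
tuned. Moreover, at low densities $p/\rho\to8w/3$, which exceeds unity here as
it does in the range (\ref{w0}), so a realistic model would need a mechanism
which converts the fluid into radiation.

We close with two consequences of (\ref{acc}) and (\ref{mono})$_1$ which do
not require the conditions (\ref{hyp}). First, for $h>0$ and $\chi\geq0$ an
accelerated period can give way to deceleration only if the solution passes
through densities where $2A'=-s(1+3p')-3h>0$, and there $p'<-1/3$. The
imaginary adiabatic speed of sound noticed in~\cite{JCK} therefore cannot be
removed by another choice of $p(\rho)$, which is the reason for computing the
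spectra with a scalar field. Second, one can prove the observation
of~\cite{K04} that a linear equation of state $p=w\rho$ with $-1\leq w\leq1$
does not produce the three periods. For $w\geq-1/3$ this follows from the first
remark. For $-1\leq w<-1/3$ and $\lambda\geq0$ we write
\begin{equation}
\frac{\ddot a}{a\rho^2}=\frac{\lambda}{3\rho^2}-\frac{1+3w}{2\rho}
-\frac{2+3w}{2}-\frac{\chi}{a^4\rho^2}.
\end{equation}
Since $\rho^2\propto a^{-6(1+w)}$ and $0\leq6(1+w)<4$, every term on the
right-hand side is non-decreasing in $a$, so an accelerated period, once
begun, never ends.

\begin{thebibliography}{99}

\bibitem{CMF} S. Capozziello, S. De Martino and M. Falanga,
Phys. Lett. A {\bf 299}, 494 (2002).

\bibitem{K03} G. M. Kremer, Phys. Rev. D {\bf 68}, 123507 (2003).

\bibitem{K04} G. M. Kremer, Gen. Rel. Grav. {\bf 36}, 1423 (2004),
gr-qc/0401060.

\bibitem{JCK} R. C. S. Jantsch, M. H. B. Christmann and G. M. Kremer,
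Int. J. Mod. Phys. D {\bf 25}, 1650031 (2016), arXiv:1601.05337.

\bibitem{Var} G. Vardiashvili, E. Halstead, R. Poltis, A. Morgan and D. Tobar,
arXiv:1701.00748.

\bibitem{BEOT} I. Brevik, E. Elizalde, S. D. Odintsov and A. V. Timoshkin,
arXiv:1708.06244.

\bibitem{IP} R. I. Ivanov and E. M. Prodanov, arXiv:1902.03617.

\bibitem{CS} A. Campos and C. F. Sopuerta, hep-th/0105100.

\bibitem{AB} K. N. Ananda and M. Bruni, astro-ph/0512224.

\bibitem{Cha} P.-H. Chavanis, arXiv:1309.5784.

\bibitem{Ak} \"O. Akarsu, M. Caruana, L. A. Escamilla and E. O. Kahya,
arXiv:2611.31283.

\bibitem{RS} L. Randall and R. Sundrum, Phys. Rev. Lett. {\bf 83}, 4690 (1999).

\bibitem{BDEL} P. Bin\'etruy, C. Deffayet, U. Ellwanger and D. Langlois,
Phys. Lett. B {\bf 477}, 285 (2000).

\bibitem{MWBH} R. Maartens, D. Wands, B. A. Bassett and I. P. C. Heard,
hep-ph/9912464.

\bibitem{LMW} D. Langlois, R. Maartens and D. Wands, hep-th/0006007.

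\bibitem{Muk} V. Mukhanov, arXiv:1303.3925.

\bibitem{BDKM} D. Baumann, A. Dymarsky, I. R. Klebanov and L. McAllister,
arXiv:0706.0360.

\bibitem{Planck} Y. Akrami et al. (Planck Collaboration), arXiv:1807.06211.

\bibitem{ACT} T. Louis et al. (ACT Collaboration), arXiv:2503.14452.

\bibitem{BK} P. A. R. Ade et al. (BICEP/Keck Collaboration),
Phys. Rev. Lett. {\bf 127}, 151301 (2021).

\end{thebibliography}

\end{document}
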